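\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}

\title{A short proof that graphs without a $3$-connected subgraph\\ are $4$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Feghali, Nguyen, Scott, Seymour, Thomass\'e and Trotignon proved that, for all $m\ge4$, every graph with chromatic number at least $m+1$ has a $3$-connected subgraph with chromatic number at least $m$. We give a short, self-contained proof. It replaces their four simultaneous induction hypotheses by one, which requires precoloured vertices to lie in different Kempe chains.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is \emph{$3$-connected} if it has at least four vertices and no cutset of size at most two. We give a new proof of the following theorem.

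\begin{theorem}[Bonnet et al.~\cite{BFNSSTT}]\label{main}
For all $m\ge4$, every graph with chromatic number at least $m+1$ has a $3$-connected subgraph with chromatic number at least $m$.
\end{theorem}

\paragraph{Previous results.}
Mader~\cite{Mader} showed that graphs without a $3$-connected subgraph are $4$-degenerate, and so $5$-colourable. Theorem~\ref{main} improves $5$ to $4$, which is best possible~\cite{BFNSSTT}. For general $k$, a $(k+1)$-connected subgraph with chromatic number at least $m$ is forced by chromatic number $\max(m+2k-2,\lceil 49k/16\rceil)$, by a theorem of Nguyen~\cite{Nguyen}. A recent preprint of Polavarapu~\cite{Pol} improves this to $\max(m+2k-2,3k+1)$. For $k=2$ both bounds equal $\max(m+2,7)$, so they do not give Theorem~\ref{main}.

To our knowledge, the only previous proof of Theorem~\ref{main} is the one in~\cite{BFNSSTT}. It proves four precolouring properties by simultaneous induction (they are listed in Section~\ref{compare}), and three of them need a separate case analysis.

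\paragraph{What is new.}
Fix $m\ge4$. A \emph{colouring} is a proper colouring with colours from $\{1,\dots,m\}$. A \emph{chain} of a colouring is a component of the subgraph induced by the vertices coloured $1$ or $2$. To \emph{switch} a chain is to exchange $1$ and $2$ on it; this gives another colouring with the same chains (Kempe~\cite{Kempe}). As in~\cite{BFNSSTT}, a graph is \emph{$m$-fragile} if all its $3$-connected subgraphs are $(m-1)$-colourable. Subgraphs of $m$-fragile graphs are $m$-fragile.

\begin{theorem}\label{strong}
Let $G$ be $m$-fragile, and let $P,F\subseteq V(G)$ be disjoint, with $P$ independent and $2|P|+|F|\le4$. Then $G$ has a colouring in which every vertex of $P$ has colour $1$, no vertex of $F$ has colour $1$, and no chain contains two vertices of $P$.
\end{theorem}

Call this a \emph{$(P,F)$-colouring}. The case $P=F=\emptyset$ says that $m$-fragile graphs are $m$-colourable, which is Theorem~\ref{main}.

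The new ingredient is the condition on chains. Because of it, a single colouring of one side of a $2$-cutset can be adapted to fit every colouring of the other side, and a single induction hypothesis suffices. The plan of inducting over small cutsets, with a spare colour in the base case, is from~\cite{BFNSSTT}. Giving weights to precoloured vertices and forbidden colours is an idea of Chudnovsky, Penev, Scott and Trotignon~\cite{CPST}, developed in~\cite{GN,Nguyen}.

\section{Proof of Theorem~\ref{strong}}

We use induction on $|V(G)|$. Suppose first that $G$ is $(m-1)$-colourable. Colour it with $2,\dots,m$ so that, if $P\neq\emptyset$, some $x\in P$ has colour $2$. Then recolour $P$ with colour $1$. Now $x$ is a chain by itself and $|P|\le2$, so this is a $(P,F)$-colouring.

Otherwise $G$ has at least four vertices and is not $3$-connected. Enlarging a cutset if necessary, we can write $G=A\cup B$, where the \emph{sides} $A$ and $B$ are proper induced subgraphs with exactly two common vertices $u,v$. The induction hypothesis applies to both sides. We first show:
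\begin{itemize}
\item[$(*)$] \emph{Every colouring $b$ of $B$ extends to $G$ without merging two chains of $b$.}
\end{itemize}
Two chains of $b$ can merge only if $u,v$ are non-adjacent and some chain in $A$ contains both. So if $u,v$ are adjacent, take any colouring of $A$ and permute its colours to agree with $b$ on $u,v$. If they are non-adjacent, take any $(\{u,v\},\emptyset)$-colouring $a$ of $A$, and switch the chain of $v$ if $b(u)\ne b(v)$. Then permute the colours to agree with $b$ on $u,v$, preserving the set $\{1,2\}$ if $b(u),b(v)\in\{1,2\}$. Either one of $u,v$ now lies in no chain, or the chains in $A$ are still those of $a$. This proves~$(*)$.

\medskip
The \emph{weight} of a side is $2|P\cap X|+|F\cap X|$, where $X$ is its set of vertices other than $u,v$. The two weights sum to at most $4$, so by symmetry one of the following cases occurs.

\medskip\noindent
\textbf{Case 0: $A$ has weight $0$.} Extend a $(P,F)$-colouring of $B$ by~$(*)$.

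\medskip\noindent
\textbf{Case 1: $A$ has weight $1$.} Let $z$ be the vertex of $F$ outside $B$. Since $|P|\le1$, the condition on chains is vacuous, and we may assume that $u\notin P$. Take a $(P,(F\setminus\{z\})\cup\{u\})$-colouring $b$ of $B$. It suffices to extend $b$ so that $z$ does not get colour $1$.

If $b(v)=1$, use a $(\{v\},\{u,z\})$-colouring of $A$, with $2,\dots,m$ permuted so that $u$ gets $b(u)$. If $b(v)\ne1$, extend $b$ by~$(*)$; should $z$ get colour $1$, exchange $1$ throughout $A$ with a colour outside $\{1,b(u),b(v)\}$.

\medskip\noindent
\textbf{Case 2: both sides have weight $2$.} Then $u,v\notin P\cup F$. For a side $H$, put $P_H=P\cap V(H)$ and $F_H=F\cap V(H)$; thus $(|P_H|,|F_H|)$ is $(1,0)$ or $(0,2)$. Call a $(P_H,F_H\cup\{u,v\})$-colouring of $H$ \emph{good}. By induction, each side has a good colouring.

Suppose that there are good colourings of $A$ and $B$ that both give $u,v$ equal colours, or both give them different colours. Permute $2,\dots,m$ in each so that they agree on $u,v$ and use only colours from $\{3,4\}$ there. Their union is a $(P,F)$-colouring, because no chain meets $\{u,v\}$. So, by symmetry, we may assume:
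\begin{itemize}
\item[$(\dagger)$] \emph{The colours of $u,v$ are different in every good colouring of $A$, and equal in every good colouring of $B$.}
\end{itemize}

In particular $u,v$ are non-adjacent, so $A$ has a $(\{u,v\},\emptyset)$-colouring $a$. By~$(\dagger)$, exchanging $1$ with another colour $j$ in $a$ never gives a good colouring. Hence $P_A$ contains a vertex $x$ (otherwise take $j\notin\{1\}\cup a(F_A)$), and $a(x)=1$ (otherwise take $j=a(x)$). As $u,v$ lie in different chains of $a$, we may assume by symmetry that $x$ is not in the chain of $v$.

The set $P_B\cup\{u\}$ is independent. Indeed, if $y\in P_B$ were adjacent to $u$, then a $(\{v\},\{u,y\})$-colouring of $B$ would give $y,u,v$ three different colours, and renaming these $1,2,3$ would contradict~$(\dagger)$. So $B$ has a $(P_B\cup\{u\},F_B)$-colouring $b$.

Extend $b$ to $G$ as in the proof of~$(*)$, starting from $a$. Since $b(u)=1$ and $x$ is not in the chain of $v$, the vertex $x$ keeps colour $1$, and its chain in $A$ still avoids $v$. Thus its chain in $G$ either misses $B$ or contains $u$. In both cases it misses $P_B$, since no two chains of $b$ were merged. As $F_A=\emptyset$, this is a $(P,F)$-colouring of $G$. \qed

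\section{Relation to the original proof}\label{compare}

The induction in~\cite{BFNSSTT} shows that, for distinct vertices $x,y,z$ of an $m$-fragile graph, each of the following holds for some colouring $c$:
\begin{enumerate}
\item $c(x)=c(y)$, provided that $x,y$ are non-adjacent;
\item $c(x)\ne c(y)$;
\item $c(x)\notin\{c(y),c(z)\}$;
\item $|\{c(x),c(y),c(z)\}|=2$, provided that $x,y,z$ do not form a triangle.
\end{enumerate}
Theorem~\ref{strong} gives all four. For the first three, take $(P,F)$ to be $(\{x,y\},\emptyset)$, $(\{x\},\{y\})$ and $(\{x\},\{y,z\})$, respectively. For the fourth, say that $x,y$ are non-adjacent; take a $(\{x,y\},\emptyset)$-colouring, and switch the chain of $x$ if $z$ has colour $1$.

This also shows where the proof saves work. The fourth property needs no induction of its own, since it comes from one switch. The other three are proved together, since the cases depend only on the weights of the sides. Cutsets with fewer than two vertices need no separate treatment.

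\end{document}
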